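\documentclass[journal,twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\usepackage{array,booktabs,tabularx}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\begin{document}
\title{MDS Algebraic Geometry Codes\\of Maximal Length over $\F_{p^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
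\maketitle

\begin{abstract}
For every fixed genus $g\geq4$, every fixed rate, and every sufficiently large prime $p$, we determine the maximal length of a maximum distance separable (MDS) algebraic geometry code over $\F_{p^2}$. It equals two plus the maximal number of rational points of a hyperelliptic curve of genus $g$ over $\F_p$, and so it is $p+O_g(\sqrt p)$. The construction attaining this length works in every characteristic and dimension, and extends to nonhyperelliptic curves and nonsquare fields. Over $\F_p$, square-root length is impossible in genus $g\geq3$: the length is at most $p^{(g+1)/(4g-2)+o(1)}$.
\end{abstract}

\section{Introduction}
An algebraic geometry code is the image of a Riemann--Roch space under evaluation at rational points of a curve \cite{Goppa1981,Stichtenoth2009}. A linear $[n,k,d]_q$ code is maximum distance separable (MDS) when $d=n-k+1$. On the projective line one obtains the Reed--Solomon codes, which are MDS of length up to $q+1$. In positive genus the MDS property restricts the classes of sums of evaluation points, as Munuera observed \cite{Munuera1992}, and it forces the code to be shorter.

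All curves below are smooth, projective, and geometrically irreducible, and all codes use a full Riemann--Roch space. Write $\kappa=\min\{k,n-k\}$. For $g\geq2$ and $0<\rho<1$, let $n_{g,\rho}(q)$ be the largest $n$ such that some curve of genus $g$ over $\F_q$ carries an MDS code of length $n$ and dimension $\lfloor\rho n\rfloor$.

A counting construction of Chen \cite{Chen2024} gives logarithmic length at fixed rate. Hu and Ma \cite{HuMa2026} reached the square root of the field size. For odd $r\geq(2g+2)^2$ and a hyperelliptic curve $X/\F_r$ with an odd-degree model, they construct MDS codes over $\F_{r^2}$ of length $n=|X(\F_r)|$ and of every dimension $g+1\leq k\leq n-g$. Their method is to find a coset of $\Jac(X)(\F_r)$ that misses the theta divisor. They leave open the maximal length, the leading constant, and the extension to other curves, to characteristic two, and to nonsquare fields.

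In the other direction, Chen, Hu, and Ma \cite{ChenHuMa2026} proved $n\leq q/2+o(q)$ when $\kappa/\log q\to\infty$. Duan and Han \cite{DuanHan2026} improved this to
\[
 n\leq20(g-1)\sqrt q\qquad\bigl(\kappa\geq2(g+3)\log q+O_g(1)\bigr).
\]
For odd squares $q$, the ratio $n_{g,\rho}(q)/\sqrt q$ is therefore known to lie between $1-o(1)$ and $20(g-1)$. Table~\ref{tab:comparison} compares these results with ours.

Two questions remain. What is the true length over a square field? Can the order $\sqrt q$ be reached over every field? We begin with a longer and more general construction.

\begin{theorem}
\label{thm:construction}
Let $X/\F_r$ be a curve of genus $g\geq2$, let $m\geq2$, and put $q=r^m$. Assume that $X$ has two distinct linearly equivalent closed points of degree $m$. Then there is a sum $D$ of
\[
 n=|X(\F_r)|+2
\]
distinct points of $X(\F_q)$ with the following property. For every $1\leq k<n$, some $\F_q$-rational divisor $G$ of degree $k+g-1$, with support disjoint from $D$, gives an $[n,k,n-k+1]_q$ code $C_{\mathcal L}(D,G)$. If $k\geq g+1$, then $G$ can be taken effective.

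The assumption holds with $m=2$ for every hyperelliptic curve over $\F_r$, in any characteristic, if $r\geq(2g+2)^2$.
\end{theorem}

Our main theorem says that over $\F_{p^2}$ this cannot be improved by even one coordinate, and that no other curves come close.

\begin{theorem}
\label{thm:main}
For every $g\geq4$ there is a constant $c_g$ with the following property. Let $p\geq c_g$ be prime, and let $C_{\mathcal L}(D,G)$ be an MDS code on a curve $X/\F_{p^2}$ of genus $g$, with
\[
 n\geq3p/4,\qquad\kappa\geq c_g\log p.
\]
Then $X$ is the base change of a hyperelliptic curve $X_0/\F_p$, and at most two evaluation points lie outside $X_0(\F_p)$.
\end{theorem}

Let $H_g(p)$ be the largest number of rational points of a hyperelliptic curve of genus $g$ over $\F_p$.

\begin{corollary}
\label{cor:exact}
Fix $g\geq4$ and $0<\rho<1$. For every sufficiently large prime $p$,
\[
 n_{g,\rho}(p^2)=H_g(p)+2.
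\]
In particular, $|n_{g,\rho}(q)-\sqrt q-3|\leq2gq^{1/4}$ for $q=p^2$.
\end{corollary}

The second question has a negative answer.

\begin{theorem}
\label{thm:prime}
For $g\geq3$ and $\varepsilon>0$ there is a constant $c$ such that, for every prime $p\geq c$, every MDS code on a curve of genus $g$ over $\F_p$ with $\kappa\geq c\log p$ satisfies
\[
 n\leq p^{\frac{g+1}{4g-2}+\varepsilon}.
\]
\end{theorem}

The exponent is $2/5$ for $g=3$ and decreases to $1/4$. We do not claim that it is optimal. Our upper bounds do not cover fields of order $p^e$ with $e\geq3$, and Theorem~\ref{thm:main} does not cover genus two or three.

Several earlier ideas enter the proofs. The Frobenius cosets are those of \cite{HuMa2026}. Their geometry goes back to Weil's study of intersections of theta divisors \cite{Weil1957,Debarre1986}. The character sums follow \cite{ChenHuMa2026,DuanHan2026}. The main new tool is Proposition~\ref{prop:growth}, a lower bound for iterated sumsets in a Jacobian. It uses an auxiliary variable to turn many incidences into high multiplicity, as in Lewko's proof of the Szemer\'edi--Trotter theorem in arbitrary fields \cite{Lewko2026}; that estimate was also obtained by Miao and Xie \cite{MiaoXie2026}. We combine this device with a chain of ideals of the kind used in Philippon's zero estimates \cite{Philippon1986}. For multiplicative subgroups of $\F_p$, the analogous exponent was found with Stepanov's method by Vyugin and Shkredov \cite{VyuginShkredov2012}.

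The argument has four parts. Section~\ref{sec:prelim} shows that the evaluation points of an MDS code have small sumsets. Section~\ref{sec:cosets} studies the cosets that miss the theta divisor. Section~\ref{sec:growth} proves the growth estimate. Section~\ref{sec:proofs} deduces the main results and gives examples. Open problems are collected in Section~\ref{sec:future}.

\begin{table*}[t]
\caption{Lengths of MDS codes of fixed genus. The upper bounds assume $\kappa\geq c\log q$.}
\label{tab:comparison}
\centering\footnotesize
\renewcommand{\arraystretch}{1.18}
\begin{tabularx}{\textwidth}{@{}p{0.17\textwidth}XX@{}}
\toprule
Result & Curves and fields & Conclusion\\
\midrule
Hu--Ma \cite{HuMa2026} & Hyperelliptic, odd-degree model; $q=r^2$ odd. & Existence with $n=|X(\F_r)|$ and $g+1\leq k\leq n-g$.\\
Theorem~\ref{thm:construction} & Two equivalent closed points of degree $m$; $q=r^m$. & Existence with $n=|X(\F_r)|+2$ and $1\leq k<n$.\\
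Duan--Han \cite{DuanHan2026} & All curves of genus $g\geq2$; all $q$. & $n\leq20(g-1)\sqrt q$.\\
Theorem~\ref{thm:main} & All curves of genus $g\geq4$; $q=p^2$ large. & $n\leq H_g(p)+2$, and this is attained.\\
Theorem~\ref{thm:prime} & All curves of genus $g\geq3$; $q=p$ large. & $n\leq q^{(g+1)/(4g-2)+\varepsilon}$.\\
\bottomrule
\end{tabularx}
\end{table*}

\section{Preliminaries}
\label{sec:prelim}
Constants implied by $\ll$, $\gg$, and $O(\cdot)$ depend only on $g$ and, where they occur, on $\varepsilon$ and $\eta$.

\subsection{Divisors and Evaluation Codes}
Let $X/\F_q$ have genus $g\geq2$, Jacobian $J$, and canonical divisor $K_X$. Put $\ell(F)=\dim\mathcal L(F)$; this number does not change under field extension. Let $D=P_1+\cdots+P_n$ be a sum of distinct rational points, and let $G$ be a rational divisor with support disjoint from $D$. The code $C_{\mathcal L}(D,G)$ is the image of $\mathcal L(G)$ under $f\mapsto(f(P_i))_i$. Its dual is a code of the same kind with the same $D$ \cite[Sec.~2.2]{Stichtenoth2009}, and the dual of an MDS code is MDS. The following criterion is standard; compare \cite[Prop.~5]{ChenHuMa2026}.

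\begin{lemma}
\label{lem:criterion}
Let $1\leq k<n$. Suppose that $\deg G=k+g-1$ and that $\ell(G-E)=0$ for every sum $E$ of $k$ distinct evaluation points. Then $C_{\mathcal L}(D,G)$ is MDS of dimension $k$. The converse holds if $\kappa\geq g+1$.
\end{lemma}

\begin{proof}
Under the hypothesis, $\mathcal L(G)$ has dimension at least $k$ and injects into any $k$ coordinates. This gives the first assertion.

For the converse, recall that a special divisor has $\ell\leq g$. If $\ell(G-D)>0$, then $K_X-G+D$ is special, and Riemann--Roch gives $n-k=\ell(K_X-G+D)-\ell(K_X-G)\leq g$. So evaluation is injective and $\ell(G)=k>g$. Thus $G$ is nonspecial, of degree $k+g-1$. A nonzero element of $\mathcal L(G-E)$ would give a nonzero word with $k$ zeros.
\end{proof}

\subsection{Character Sums and Small Sumsets}
Using a rational base point, extend each character $\chi$ of $J(\F_q)$ to all rational divisors. Let $W_d(\chi)$ be the sum of $\chi$ over the effective rational divisors of degree $d$. For $\chi\neq1$, Weil's theorem \cite[Ch.~9]{Rosen2002} gives
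\begin{equation}
 |W_d(\chi)|\leq\binom{2g-2}{d}q^{d/2}.
 \label{eq:weil}
\end{equation}
Write $e_l$ for the $l$-th elementary symmetric polynomial. We recall \cite[Lem.~8]{ChenHuMa2026} with its short proof.

\begin{lemma}
\label{lem:coefficient}
Let $z_1,\ldots,z_n$ have modulus one, let $|\sum z_i|=\tau n$, and let $1\leq l<n$. Then
\[
 |e_l(z_1,\ldots,z_n)|\leq(n+1)\binom nl e^{-(1-\tau)\min\{l,n-l\}/2}.
\]
\end{lemma}

\begin{proof}
Put $x=l/(n-l)$. For $|w|=x$, the arithmetic--geometric mean inequality bounds $\prod|1+wz_i|$ by
\[
 (1+x^2+2x\tau)^{n/2}\leq(1+x)^ne^{-(1-\tau)l(n-l)/n}.
\]
Apply Cauchy's estimate, and note that $\binom nlx^l$ is the largest term in the expansion of $(1+x)^n$.
\end{proof}

For a set $S$ of points, let $\Sigma_j(S)\subseteq J$ be the set of sums of $j$ classes $[P-Q]$ with $P,Q\in S$. The first half of the next proof follows \cite{DuanHan2026}.

\begin{proposition}
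\label{prop:small}
Let $j\geq1$, and let $C_{\mathcal L}(D,G)$ be MDS. If $q$ and $\kappa/\log q$ are large enough in terms of $g$ and $j$, then there is a set $S$ of at least $0.99n$ evaluation points with
\[
 |\Sigma_j(S)|\ll q^{(g+1)/2}.
\]
\end{proposition}

\begin{proof}
Put $e_k(\chi)=e_k(\chi(P_1),\ldots,\chi(P_n))$ and $\tau_\chi=|\sum\chi(P_i)|/n$. Lemma~\ref{lem:criterion} and orthogonality give
\[
 \sum_\chi\chi(G)^{-1}e_k(\chi)W_{g-1}(\chi)=0.
\]
Since $W_{g-1}(1)\gg q^{g-1}$, the bound \eqref{eq:weil} yields
\[
 \sum_{\chi\neq1}|e_k(\chi)|\Big/\binom nk\gg q^{(g-1)/2}.
\]
Let $\theta=2(g+2)\log q/\kappa$ and $\Lambda=\{\chi:1-\tau_\chi\leq\theta\}$. By Lemma~\ref{lem:coefficient}, the characters outside $\Lambda$ contribute $O(1/q)$. Each term is at most one, so $|\Lambda|\gg q^{(g-1)/2}$.

For $z\in J(\F_q)$ define
\[
 \|z\|^2=|\Lambda|^{-1}\sum_{\chi\in\Lambda}|\chi(z)-1|^2.
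\]
The function $\|\cdot\|$ is even and subadditive. The mean of $\|P_i-P_{i'}\|^2$ over all pairs is the mean of $2(1-\tau_\chi^2)$ over $\Lambda$, and is at most $4\theta$. Fix $i'$ for which the mean over $i$ is at most $4\theta$. Let $S$ consist of the $P_i$ with $\|P_i-P_{i'}\|\leq1/(2j)$. It omits at most $16j^2\theta n\leq n/100$ points.

Every $z\in\Sigma_j(S)$ has $\|z\|\leq1$, and hence $|\sum_{\chi\in\Lambda}\chi(z)|\geq|\Lambda|/2$. By Parseval's identity there are at most $4|J(\F_q)|/|\Lambda|\ll q^{(g+1)/2}$ such $z$.
\end{proof}

\section{Frobenius Cosets and the Theta Divisor}
\label{sec:cosets}
In this section $X$ is defined over $\F_r$, and $\sigma$ is the $r$-power Frobenius. Points and divisor classes are taken over $\overline\F_r$. By Lang's theorem, $\sigma-1$ is surjective on $J$. Hence, in each degree, the classes $L$ with a prescribed value of $\sigma L-L$ form one coset of $J(\F_r)$.

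\begin{definition}
A class $\delta\in J$ is \emph{admissible} if $\ell(L)=0$ for every class $L$ of degree $g-1$ with $\sigma L-L=\delta$.
\end{definition}

\subsection{Admissible Classes on an Arbitrary Curve}
The next statement replaces the hyperelliptic descent of \cite{HuMa2026}.

\begin{proposition}
\label{prop:admissible}
If $P$ and $Q$ lie in different $\sigma$-orbits, then $[P-Q]$ is admissible.
\end{proposition}

\begin{proof}
For any divisor $F$, the coefficients of $\sigma F-F$ add up to zero on each orbit. So $\sigma F-F$ cannot equal $\pm(P-Q)$ as a divisor.

Suppose that $\deg L=g-1$, $\sigma L-L=[P-Q]$, and $\ell(L)=h>0$. Put $N=L-Q$, so that $\sigma L=N+P$. Write $\Bs$ for the fixed part of a complete linear system. If $\ell(N)=h$, then
\[
 \Bs(L)=\Bs(N)+Q,\qquad\sigma\Bs(L)=\Bs(N)+P,
\]
which is impossible by the first paragraph.

Thus $\ell(N)=h-1$. Put $L'=K_X-L$. Riemann--Roch gives $\ell(K_X-N)=h=\ell(L')$. Since $K_X-N=L'+Q=\sigma L'+P$, we obtain $\Bs(L')+Q=\sigma\Bs(L')+P$. This is again impossible.
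\end{proof}

\subsection{The Converse for Quadratic Extensions}
The case division below is Weil's \cite{Weil1957}; see also \cite{Debarre1986}. We follow the action of Frobenius through each case.

\begin{proposition}
\label{prop:converse}
Let $g\geq4$, and let $r=p$ be a prime that is large in terms of $g$. Suppose that $\delta$ is admissible and $\sigma\delta=-\delta$. Then $X$ is hyperelliptic, with involution $\iota$, and $\delta=[P-Q]$ with $P\neq Q$, $\sigma P=\iota P$, and $\sigma Q=\iota Q$.
\end{proposition}

\begin{proof}
Fix $P_0\in X(\F_p)$. The class $(g-1)P_0$ shows that $\delta\neq0$. So $|K_X+\delta|$ has degree $2g-2$ and dimension $g-2$.

Suppose first that this system has a base point $P$. Riemann--Roch gives $\delta=[P-Q]$ for some $Q\neq P$, and $\sigma\delta=-\delta$ gives $P+\sigma P\sim Q+\sigma Q$. If these two divisors were equal, then $P=\sigma Q$, and $L=Q+(g-2)P_0$ would contradict admissibility. Hence they span a pencil of degree two, and the assertion follows.

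Now suppose that there is no base point. The system defines a map of some degree $\mu$ onto a nondegenerate curve in $\PP^{g-2}$. Since $(2g-2)/\mu\geq g-2$, either $\mu\leq2$, or $\mu=3$ and $g=4$. In each case we find an effective class $L$ of degree $g-1$ with $\sigma L-L=\delta$.

\emph{Case $\mu=1$.} Let $Z$ be the set of classes $L$ of degree $g-1$ such that $L$ and $L+\delta$ are effective. It is the image, under $(F,F')\mapsto K_X-F'$, of the variety of pairs of effective divisors of degree $g-1$ with $F+F'\in|K_X+\delta|$. This variety is finite and flat over $|K_X+\delta|$, so each of its components dominates the linear system. A nondegenerate curve of degree less than $p$ is reflexive, and so the monodromy group of its general hyperplane section is the full symmetric group \cite{BallicoHefez1986,Rathmann1987}. This group is transitive on subsets of size $g-1$. Therefore $Z$ is irreducible.

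The map $L\mapsto\sigma L-\delta=\sigma(L+\delta)$ preserves $Z$. Choose $L_1$ of degree $g-1$ with $\sigma L_1-L_1=\delta$. Then $Z-L_1$ is a geometrically irreducible subvariety of $J$ defined over $\F_p$. As an intersection of two translates of the theta divisor, it has bounded degree. The Lang--Weil estimate \cite{LangWeil1954} gives it a rational point $z$. Take $L=L_1+z$.

\emph{Case $\mu=2$.} Let $\pi:X\to E$ be the double cover of the normalized image. Then $K_X+\delta=\pi^*N_1$, where $\deg N_1=\ell(N_1)=g-1\geq3$. By Riemann--Roch and Clifford's theorem, $E$ has genus one. Also $K_X=\pi^*N_0$, where $2N_0$ is the class of the branch divisor. Put $\alpha=N_1-N_0$, so that $\delta=\pi^*\alpha$.

We have $K_X-\delta=\pi^*(N_0-\alpha)$, and both $K_X-\delta$ and the very ample class $N_0-\alpha$ have $\ell=g-1$. Hence $|K_X-\delta|$ defines the same subfield of the function field as $|K_X+\delta|$. Frobenius exchanges these two systems, so $\pi$ descends to $\F_p$. Lang's theorem gives a point $x$ of $E$ with $[\sigma x-x]=\alpha$. Take $L=\pi^*x+(g-3)P_0$.

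\emph{Case $\mu=3$, $g=4$.} The image is a conic, so $K_X+\delta=2F$ for a base-point-free pencil $F$ of degree three. Then $F'=K_X-F$ is also a pencil of degree three, and $2\sigma F=K_X-\delta=2F'$. This class has $\ell=3$, so its sections are the quadratic forms in either pencil. Therefore $\sigma F=F'$ and $\sigma F'=F$. As $\delta=F-F'$, take $L=F'$.
\end{proof}

\section{Growth of Sumsets in Jacobians}
\label{sec:growth}
Here the ground field is algebraically closed of characteristic $p$. Fix $e\in\{1,2\}$ and curves $X_1,\ldots,X_e$ of genus $g\geq2$. Put
\[
 T=\prod X_i,\qquad A=\prod\Jac(X_i),\qquad Y=A\times T,
\]
and embed $T$ in $A$ by choosing base points. For a finite set $S\subseteq T$, let $\Sigma_j(S)$ be the $j$-fold sum of $S-S$. For an irreducible $Z\subseteq T$, let $B(Z)$ be the abelian subvariety generated by $Z-Z$.

Let $\cH$ be the fourth power of a line bundle defining the product principal polarization of $A$. Its restriction $\cO_T(1)$ has degree $4g$ on each factor. Both bundles are very ample and normally generated \cite{Mumford1970}. Their complete linear systems embed $Y$ in a product $\PP=\PP^{N_1}\times\PP^{N_2}$, and every section of $\cO_Y(t,a)=\cH^t\boxtimes\cO_T(a)$ comes from a form of bidegree $(t,a)$. The numbers $N_i$ and the degrees of $A$ and $T$ are $O(1)$. In particular, $A$ and $T$ are cut out as sets by forms of bounded degree. For $\mathcal M\in\Pic^0(A)$, the bundle $\cH\otimes\mathcal M$ is a translate of $\cH$ and is globally generated.

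For a closed set $Z\subseteq\PP$, let $\deg_{t,a}Z$ be the sum of the degrees of its irreducible components with respect to $\cO(t,a)$. For $Z$ in $A$ or in $T$, define $\deg_uZ$ in the same way, using $\cO(u)$. An irreducible variety of dimension $d$ and degree $\Delta$ spans a projective space of dimension less than $d+\Delta$. Hence $Z$ imposes $O(\deg_{t,a}Z)$ linear conditions on forms of bidegree $(t,a)$, and similarly on one factor.

\begin{definition}
For $S\subseteq T$, let $\cl_u(S)$ be the common zero set of the sections of $\cO_T(u)$ that vanish on $S$.
\end{definition}
These sets decrease as $u$ grows, and equal $S$ for large $u$ if $S$ is finite.

\subsection{Two Interpolation Lemmas}
The first lemma bounds a base locus by the number of conditions imposed. Inequalities of this type are due to Chardin and Philippon \cite{ChardinPhilippon1999}. We give a proof by counting leading monomials, in the manner of \cite{KavehKhovanskii2012}.

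\begin{lemma}
\label{lem:bezout}
Let $t,a\geq1$ and $N=N_1+N_2$. Let $I$ be a subspace of codimension $R$ in the space of forms of bidegree $(t,a)$ on $\PP$. Let $I'$ be a space of forms of bidegree $(2t,2a)$ containing all products of two elements of $I$. Then
\[
 \sum_U\operatorname{length}(U)\,\deg_{t,a}U\leq2^N(N+1)!\,R.
\]
The sum is over the irreducible components of the base scheme of $I'$, and the length is that of its local ring at $U$.
\end{lemma}

\begin{proof}
Put $\Delta=\deg_{t,a}\PP$. The exponents of monomials of bidegree $(t,a)$ are the lattice points of a product of two simplices. In the coordinates $y_i$ given by partial sums in each factor, the hyperplanes $y_i\in\mathbb Z$ and $y_i-y_{i'}\in\mathbb Z$ cut this polytope into $\Delta$ unimodular simplices. Each lattice point is a vertex of at most $(N+1)!$ of them. For a fixed monomial order, exactly $R$ lattice points are not leading exponents of elements of $I$. So at least $\Delta-(N+1)!R$ simplices have only leading exponents as vertices. This settles the case $I'=0$, and we assume $I'\neq0$.

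On the blowup of the base scheme, $I'$ generates a line bundle $\mathcal N$. Its top self-intersection $\mu$ is the number of points off the base locus, with multiplicity, at which $N$ general members of $I'$ meet. Since $\mathcal N$ is nef, $h^0(\mathcal N^l)=\mu l^N/N!+O(l^{N-1})$ as $l\to\infty$. Products of $2l$ elements of $I$ are sections of $\mathcal N^l$. Their leading exponents include every lattice point in the $2l$-fold dilate of each simplex found above. Hence
\[
 \mu\geq2^N\bigl(\Delta-(N+1)!R\bigr).
\]

Now intersect $\PP$ with $N$ general members of $I'$ in turn. After each step, set aside the components that lie in the base locus. Total degree with respect to $\cO(2t,2a)$ is preserved, and a zero-cycle of degree $\mu$ remains. If $U$ has codimension $c$, the first $c$ forms are a system of parameters in the regular local ring $\cO_{\PP,U}$. So $U$ is set aside at step $c$, with multiplicity equal to the colength of the ideal they generate. This is at least $\operatorname{length}(U)$. The sum in the statement is therefore at most $2^N\Delta-\mu$.
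\end{proof}

\begin{corollary}
\label{cor:isolated}
Let $u$ be large in terms of $g$, and let $S_0\subseteq S$ consist of isolated points of $\cl_u(S)$. Every closed set $Z\subseteq T$ containing $S_0$ has $\deg_uZ\gg|S_0|$. In particular, $|S_0|\ll u^e$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:bezout}, with $N_1=0$, to the forms of degree $u$ vanishing on $S_0$ and to the span of their products. The codimension is $O(\deg_uZ)$, and each point of $S_0$ is a component of the base locus.
\end{proof}

The second lemma is an elementary form of growth.

\begin{lemma}
\label{lem:elementary}
Let $S\subseteq T$ be finite and nonempty, and let $u\geq2$. Let $T_1,\ldots,T_l$ be irreducible subvarieties of $\cl_u(S)$, and let $b$ be the dimension of $B=\sum B(T_i)$. Then $|\Sigma_{eg}(S)|\gg u^b$.
\end{lemma}

\begin{proof}
If adding $T_i$ to an irreducible variety does not raise its dimension, that variety is stable under $B(T_i)$. Hence some sum of $s\leq b$ of the $T_i$, with repetitions allowed, is a coset $B'$ of $B$.

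Let $f$ be a section of $\cH^{u-1}$ vanishing on the $s$-fold sum $sS$. A translate of $f$ is a section of $\cH^{u-1}\otimes\mathcal M$ with $\mathcal M\in\Pic^0(A)$. Multiplying by sections of $\cH\otimes\mathcal M^{-1}$ shows that, if this translate vanishes on $S$, it vanishes on $\cl_u(S)$. Replacing the summands one at a time, we find that $f$ vanishes on $B'$. Since $B'$ imposes at least $\binom{u-1+b}{b}$ conditions, $|\Sigma_{eg}(S)|\geq|sS|\gg u^b$.
\end{proof}

\subsection{The Growth Estimate}
\begin{proposition}
\label{prop:growth}
For $g\geq2$ and $\eta>0$ there are constants $j$ and $c$ with the following property. Let $S_0\subseteq S\subseteq T$ be finite and nonempty, let $\nu>0$, and let $a,t$ be integers with $c\leq a\leq t<p/(16g)$. Assume that
\begin{enumerate}
\item[(i)] every point of $S_0$ lies on an irreducible $T'\subseteq\cl_{2a}(S)$ with $\codim B(T')\leq e-1$;
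\item[(ii)] every closed $Z\subseteq T$ containing $S_0$ has $\deg_aZ\geq\nu$;
\item[(iii)] $t^e\leq a\nu p^{-\eta}$.
\end{enumerate}
Then $|\Sigma_j(S)|\gg t^{e(g-1)}\nu$.
\end{proposition}

\begin{proof}
Write $\Sigma_i=\Sigma_i(S)$ and $d=\dim Y$. Fix $s\in S$, and fix one $T'$ as in (i) for each point of $S_0$. For a closed set $V\subseteq A$, put
\[
 \Gamma(V)=\{(z+P,P):z\in V,\ P\in T\}\subseteq Y.
\]
The \emph{leaves} $\Gamma(\{z\})$ are disjoint copies of $T$ covering $Y$. Their tangent spaces form a subbundle $\cD$ of the tangent bundle of $Y$. The translations $\tau_x(h,P)=(h+x,P)$ permute the leaves and preserve degrees.

The pullbacks of $\cH$ under $(z,P)\mapsto z\pm P$ are nef, and their tensor product is numerically $\cO_Y(2,2)$. As $a\leq t$, it follows that
\begin{equation}
 \deg_{t,a}\Gamma(V)\ll t^e\deg_tV.
 \label{eq:gamma}
\end{equation}
For irreducible $V$, put $w(V,i)=\deg_{t,a}\Gamma(V+\Sigma_i)$.

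\emph{Claim.} Let $V$ be irreducible, $i\geq1$, and $w=w(V,(d+1)i)$. Then one of the following holds, with constants independent of $i$.
\begin{enumerate}
\item[(a)] $V$ is stable under one of the groups $B(T')$.
\item[(b)] Some irreducible $V'$ has $\dim V'>\dim V$ and $w(V',i)\ll w$.
\item[(c)] Some irreducible $V'$ has $w(V',i)\ll p^{-\eta}w$.
\end{enumerate}
Steps 1--4 prove the claim, and Step 5 iterates it.

\emph{Step 1: a chain of ideals.} Let $I$ be the space of forms of bidegree $(t,a)$ vanishing on $\Gamma(V+\Sigma_{(d+1)i})$. Its codimension is $O(w)$. Let $\cI_0$ be the ideal sheaf that it generates on $Y$. For an ideal sheaf $\cI$, let $\partial\cI$ be generated by $\cI$ and its derivatives along local sections of $\cD$. The operation $\partial$ commutes with sums and with each $\tau_x^*$. Put $M=\lfloor a/(2d)\rfloor$ and
\[
 \cI_l=\sum_{x\in\Sigma_{li}}\tau_x^*\partial^{lM}\cI_0\qquad(0\leq l\leq d).
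\]
Let $Z_l$ be the zero set of $\cI_l$. These sets decrease with $l$.

We check that $\cI_l(2t,2a)$ is globally generated. Let $F$ be a section of $\cO_Y(t',a')$, and let $\xi,\zeta$ be nonzero sections of $\cO_Y(1,0)$ and $\cO_Y(0,1)$. Then
\[
 \xi^{t'+1}\zeta^{a'+1}\,\mathrm d\bigl(F/\xi^{t'}\zeta^{a'}\bigr)
\]
is a regular one-form with values in $\cO_Y(t'+1,a'+1)$. Locally it equals $\xi\zeta\,\mathrm dF$ modulo $F$. The bundle $\cD(0,1)$ is globally generated, because $4g-(2g-2)\geq2g$. Contracting with its sections shows that $\partial$ raises the bidegree of generators by at most $(1,2)$. Any sum of translates costs a further $(1,0)$, as in Lemma~\ref{lem:elementary}. The total bidegree is at most $(t+dM+1,a+2dM)$, which is within $(2t,2a)$.

Apply Lemma~\ref{lem:bezout} to $I$ and to the forms whose restrictions to $Y$ are sections of $\cI_l(2t,2a)$. Their base scheme has support $Z_l$ and contains the scheme defined by $\cI_l$. Summing over the components of $Z_l$, we get
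\begin{equation}
 \sum_U\operatorname{length}(\cO_{Y,U}/\cI_l)\,\deg_{t,a}U\ll w.
 \label{eq:budget}
\end{equation}

\emph{Step 2: a persistent component.} The ideal of a union of leaves is stable under $\partial$. Hence $Z_l$ contains $\Gamma(V+\Sigma_1)$, which contains $(V+s)\times S$. Restricting the generators of $\cI_l(2t,2a)$ to the fibers $\{h\}\times T$ gives
\[
 (V+s)\times\cl_{2a}(S)\subseteq Z_l.
\]

Fix one of the $T'$; it has positive dimension. Let $\lambda_l$ be the largest dimension of an irreducible subvariety of $Z_l$ containing $(V+y)\times T'$ for some $y\in A$. Since $d\geq\lambda_0\geq\cdots\geq\lambda_d\geq1$, we have $\lambda_l=\lambda_{l+1}$ for some $l<d$. Choose $U\subseteq Z_{l+1}$ attaining $\lambda_{l+1}$. For each $x\in\Sigma_i$, the ideal $\partial^M\cI_l$ vanishes on $\tau_xU$. By the maximality of $\lambda_l$, each $\tau_xU$ is an irreducible component of $Z_l$.

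\emph{Step 3: the tangent case.} Suppose that, for some $T'$, the ideal of $U$ is stable under $\partial$. Take a point $y\in U$ on no other component of $Z_l$. In the leaf through $y$, let $C$ be the copy of one factor of $T$ passing through $y$. If $F$ is a section of $\cI_l(2t,2a)$, all its iterated derivatives along $C$ vanish at $y$. So $F|_C$ vanishes there to order at least $p$. But $\cO_Y(2t,2a)$ has degree $8g(t+a)<p$ on $C$. Therefore $C\subseteq Z_l$, and hence $C\subseteq U$.

This holds for each factor and for a dense set of points $y$. Thus $U=\Gamma(V')$ for an irreducible $V'$, which contains a translate of $V-T'$. By \eqref{eq:budget}, $w(V',i)\ll w$. If $\dim V'>\dim V$, we have (b). Otherwise $V$ is stable under $T'-T'$, and we have (a).

\emph{Step 4: the transverse case.} Suppose instead that, for every $T'$, the prime ideal $\mathfrak p$ of $U$ is not stable under $\partial$. Choose $f\in\mathfrak p$ and a local section $\vartheta$ of $\cD$ with $\vartheta f\notin\mathfrak p$. Since $M<p$,
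\[
 \vartheta^M(f^M)\equiv M!\,(\vartheta f)^M\not\equiv0\pmod{\mathfrak p}.
\]
As $\partial^M\cI_l\subseteq\mathfrak p$, we get $f^M\notin\cI_l\cO_{Y,U}$. So the length in \eqref{eq:budget} exceeds $M$ at $U$, and likewise at each $\tau_xU$ with $x\in\Sigma_i$.

Let $T_U\supseteq T'$ be the projection of $U$ to $T$, and let $n_U$ be the number of distinct translates $\tau_xU$ with $x\in\Sigma_i$. Keep one $U$ for each projection that occurs. Translates of different retained varieties are distinct. Summing \eqref{eq:budget} over $l$, and using (ii), gives
\[
 \sum_Un_U\deg_{t,a}U\ll w/a,\qquad\sum_U\deg_aT_U\geq\nu.
\]
Some $U$ therefore satisfies
\[
 n_U\deg_{t,a}U\ll\frac{w}{a\nu}\deg_aT_U.
\]
Cutting $T_U$ by general hyperplanes, we find an equidimensional nonempty fiber $U_P\subseteq A$ with $\deg_tU_P\cdot\deg_aT_U\leq\deg_{t,a}U$. Let $V'$ be a component of $U_P$. Then
\[
 \deg_t(V'+\Sigma_i)\leq n_U\deg_tU_P\ll w/(a\nu).
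\]
Now \eqref{eq:gamma} and (iii) give (c). The claim is proved.

\emph{Step 5: iteration.} By (ii), $\nu\ll a^e$. So we may assume $|\Sigma_j|\leq p^{eg}$, since otherwise the conclusion is clear. Start from $V=\{0\}$, for which
\[
 w(V,j)\ll t^e|\Sigma_j|\leq p^{e(g+1)},
\]
and apply the claim repeatedly. Alternative (b) occurs at most $eg$ times in a row. For large $p$, such a run followed by (c) multiplies the weight by at most $p^{-\eta/2}$. Weights are at least one. Hence (a) occurs within a number of steps $j_0$ that depends only on $g$ and $\eta$. Taking $j=(d+1)^{j_0}$ allows all these steps. We arrive at an irreducible $V$, stable under some $B(T')$, with
\[
 w(V,1)\ll t^e|\Sigma_j|.
\]

It remains to prove $w(V,1)\geq t^{eg}\nu$. If $V=A$, then $w(V,1)=\deg_{t,a}Y\geq t^{eg}\deg_aT\geq t^{eg}\nu$. Otherwise, by (i), $e=2$ and $V$ is a coset of an abelian subvariety of codimension one. Then $\Gamma(V+\Sigma_1)$ is a divisor on $Y$. It contains no fiber $\{h\}\times T$, since $B(T)=A$. For $h\in V+s$, it cuts on this fiber an effective divisor whose support $Z$ contains $S$. Hence
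\[
 w(V,1)\geq t^{2g}a\,\bigl(\cH^{2g}\cdot\cO_T(1)\cdot\Gamma(V+\Sigma_1)\bigr)\geq t^{2g}\deg_aZ,
\]
and (ii) finishes the proof.
\end{proof}

\subsection{Sets with Small Sumsets over \texorpdfstring{$\F_{p^2}$}{a Quadratic Field}}
Let $e=2$. Condition (i) can fail on the following curves.

\begin{definition}
An irreducible curve $C\subseteq X_1\times X_2$ is \emph{special} if both projections are nonconstant of degree less than $p$, and $\codim B(C)\geq2$.
\end{definition}

\begin{lemma}
\label{lem:special}
There are $O(1)$ special curves, and their projections have degree at most $g-1$. If $g\geq4$, a special curve with $\dim B(C)\leq g+1$ is the graph of an isomorphism.
\end{lemma}

\begin{proof}
The map $T\to A'=A/B(C)$ has the form $(P,Q)\mapsto\alpha(P)-\beta(Q)$, and we may normalize it to vanish on $C$. Then $\alpha(X_1)=\beta(X_2)$ is a curve $C_0$ whose differences generate $A'$. Its normalization has genus $g_0\geq\dim A'\geq2$.

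Inside the function field of $C$, the function fields $K_1,K_2$ of $X_1,X_2$ both contain the function field $K_0$ of $C_0$. The projections of $C$ are separable, because their degrees are less than $p$. So $K_1$ and $K_2$ have the same inseparable degree $p^s$ over $K_0$. Both are then separable over $K_0^{1/p^s}$, which has genus $g_0$. By the Hurwitz formula their degrees over this field are at most $(g-1)/(g_0-1)$. The function field of $C$ is $K_1K_2$, so the degrees $d_1,d_2$ of its projections satisfy the same bound. If $g_0\geq g-1\geq3$, then $d_1=d_2=1$.

Since $C_0$ is not a translate of an elliptic curve, the image $C_0-C_0$ of $T$ is a surface. The curve $C$ is contracted, so $C^2<0$ by the Hodge index theorem. Distinct special curves therefore have distinct numerical classes. The component of the class of $C$ orthogonal to the two fibers lies in a negative definite integral lattice of rank at most $4g^2$. Its square is $C^2-2d_1d_2$, which is $O(1)$ by adjunction. Distinct vectors of this lattice are at distance at least one, so there are $O(1)$ possibilities.
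\end{proof}

Let $X$ be defined over $\F_{p^2}$. Write $\sigma$ for the $p$-power Frobenius and $X^\sigma$ for the conjugate curve.

\begin{proposition}
\label{prop:structure}
For $g\geq4$ there is $j=j(g)$ with the following property. Let $S\subseteq X(\F_{p^2})$ satisfy $|S|\geq p/2$ and $|\Sigma_j(S)|\ll p^{g+1}$. If $p$ is large, then $X$ has a model $X_0/\F_p$ such that at most $p/100$ points of $S$ lie outside $X_0(\F_p)$.
\end{proposition}

\begin{proof}
Take $j\geq2g$ large enough for Proposition~\ref{prop:growth} with $\eta=1/10$. Embed $S$ in $T=X\times X^\sigma$ by $P\mapsto(P,\sigma P)$. This preserves the sizes of the sumsets, since $z\mapsto(z,\sigma z)$ is an injective homomorphism. Both projections are injective on $S$.

\emph{Most points lie on special curves.} Let $S^*$ be the set of points of $S$ on no special curve. Suppose that $|S^*|\geq p/200$. For $P\in S^*$, let $u(P)$ be the largest $u\geq0$ such that $P$ is not isolated in $\cl_u(S^*)$.

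Let $4gu<p$. We claim that, with $O(u)$ exceptions, each point with $u(P)\geq u$ lies on an irreducible $T'\subseteq\cl_u(S^*)$ with $\codim B(T')\leq1$. If $\cl_u(S^*)=T$, take $T'=T$. Otherwise $\cl_u(S^*)$ lies in a divisor of bidegree $(4gu,4gu)$. This divisor contains $O(u)$ fibers of the projections, each with at most one point of $S^*$. Any other curve of the divisor that meets $S^*$ has projections of degree less than $p$ and is not special. This proves the claim.

Take $u=\lfloor p^{4/5}\rfloor$. If such a $T'$ existed, Lemma~\ref{lem:elementary} would give $p^{g+1}\gg p^{4(2g-1)/5}$, which is false for $g\geq4$. So only $O(p^{4/5})$ points have $u(P)\geq p^{4/5}$. By Corollary~\ref{cor:isolated}, at most $p/1000$ points have $u(P)<\gamma\sqrt p$, for a small constant $\gamma>0$. Hence there is an integer $a$ with
\[
 \sqrt p\ll a\leq p^{4/5}
\]
such that $\gg p/\log p$ points satisfy $2a\leq u(P)<4a$. Remove the $O(a)$ exceptions for $u=2a$, and call the remaining set $S_0$.

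Condition (i) of Proposition~\ref{prop:growth} holds for $S_0\subseteq S^*$. The points of $S_0$ are isolated in $\cl_{4a}(S^*)$, and $\deg_{4a}Z\leq16\deg_aZ$. So Corollary~\ref{cor:isolated} gives (ii) with $\nu=\gamma'p/\log p$, for a small constant $\gamma'>0$. Put $t=\lfloor(a\nu p^{-1/10})^{1/2}\rfloor$. Then (iii) holds and $a\leq t<p/(16g)$. We obtain
\[
 p^{g+1}\gg(a\nu p^{-1/10})^{g-1}\nu\geq p^{\frac75(g-1)+1-o(1)}.
\]
This is false for $g\geq4$. Thus $|S^*|<p/200$.

\emph{Only one special curve matters.} Put $\beta=(g+2)/(g+3)$. Call a special curve heavy if it contains at least $p^\beta$ points of $S$. Special curves have bounded degree, so all heavy curves lie in $\cl_u(S)$ for some $u\gg p^\beta$. Since $\beta(g+2)>g+1$, Lemma~\ref{lem:elementary} shows that the sum of their groups $B(C)$ has dimension at most $g+1$. By Lemma~\ref{lem:special}, each heavy curve is the graph of an isomorphism.

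Two distinct isomorphisms differ by an automorphism $\psi\neq1$ of $X$. The groups of their graphs generate an abelian variety of dimension
\[
 g+\dim(\psi-1)J=2g-g(X/\langle\psi\rangle)\geq\frac{3g-1}2>g+1,
\]
by the Hurwitz formula. So there is at most one heavy curve. The other special curves contain $O(p^\beta)$ points in total. Hence there is an isomorphism $\varphi:X\to X^\sigma$ over $\overline\F_p$ with $\varphi(P)=\sigma P$ for all but $p/100$ points of $S$.

At each of these points, $\varphi^{\sigma^2}$ agrees with $\varphi$, and $\varphi^\sigma\varphi$ agrees with the identity. A nontrivial automorphism has at most $2g+2$ fixed points. Therefore $\varphi$ is defined over $\F_{p^2}$ and $\varphi^\sigma\varphi=1$. Galois descent gives a model $X_0/\F_p$ whose rational points are the solutions of $\varphi(P)=\sigma P$.
\end{proof}

\section{Proofs of the Main Results}
\label{sec:proofs}
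\subsection{Proof of Theorem~\ref{thm:construction}}
Let $\sigma$ be the $r$-power Frobenius. Choose $P,Q\in X(\F_q)$ above the two given closed points. Let $D$ be the sum of $\sigma^{-1}P$, $Q$, and the points of $X(\F_r)$. By Lang's theorem there is a class $G$ of degree $k+g-1$ with $\sigma G-G=[P-Q]$. Then
\[
 \sigma^mG-G=\sum_{i=0}^{m-1}[\sigma^iP-\sigma^iQ]=0.
\]
So the class contains an $\F_q$-rational divisor. By weak approximation we may choose one, again called $G$, that avoids $D$.

Let $E$ be a sum of $k$ distinct points of $D$, and put $L=G-E$. Then $\sigma L-L=[P'-Q']$. Here $P'=\sigma^{-1}P$ if that point occurs in $E$, and $P'=P$ otherwise. Similarly, $Q'=\sigma Q$ if $Q$ occurs in $E$, and $Q'=Q$ otherwise. In every case $P'$ and $Q'$ lie in different orbits. Proposition~\ref{prop:admissible} gives $\ell(G-E)=0$, and Lemma~\ref{lem:criterion} gives the MDS property.

The two closed points are the fibers over $0$ and $\infty$ of a map of degree $m$ to $\PP^1$. Hence $n\leq m(r-1)+2\leq q$. If $k\geq g+1$, each $\mathcal L(G-R)$ with $R$ in $D$ is a hyperplane in $\mathcal L(G)$. At most $q$ hyperplanes cannot cover the space. For $f$ outside them, $G+(f)$ is effective and avoids $D$, as in \cite{HuMa2026}.

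Finally, let $X$ be hyperelliptic and $r\geq(2g+2)^2$. Suppose that $s$ rational points of $\PP^1$ are inert in the double cover. At most $2g+2$ are ramified, so
\[
 \begin{aligned}
 2s&\geq2(r+1)-|X(\F_r)|-(2g+2)\\
 &\geq r-2g\sqrt r-2g-1\geq2g+3.
 \end{aligned}
\]
Any two inert fibers are linearly equivalent closed points of degree two.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}
Passing to the dual code, we may assume $k\leq n/2$. Take $j$ from Proposition~\ref{prop:structure}. Proposition~\ref{prop:small} gives a set $S$ of evaluation points with $|S|\geq0.99n\geq0.74p$ and $|\Sigma_j(S)|\ll p^{g+1}$. We obtain a model $X_0/\F_p$ such that $S_1=S\cap X_0(\F_p)$ has
\[
 |S_1|\geq|S|-p/100\geq0.73p.
\]
For large $p$ we have $|X_0(\F_p)|\leq1.01p$. Hence $n\leq1.04p$ and $k\leq0.52p$.

Let $J_0=\Jac(X_0)$. For a nontrivial character $\chi$ of $J_0(\F_p)$, the bound \eqref{eq:weil} over $\F_p$ gives
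\[
 \Bigl|\sum_{P\in S_1}\chi(P)\Bigr|\leq0.28p+(2g-2)\sqrt p\leq|S_1|/2.
\]
Let $l\in\{k-1,k\}$. If $c_g$ is large, Lemma~\ref{lem:coefficient} bounds $|e_l((\chi(P))_{P\in S_1})|$ by $\binom{|S_1|}{l}/|J_0(\F_p)|$. By orthogonality, every $\F_p$-rational class of degree $l$ contains a sum of $l$ distinct points of $S_1$.

Let $\sigma$ be the Frobenius of $X_0$, and put $\delta=[\sigma G-G]$. Then $\sigma\delta=-\delta$. If $L$ has degree $g-1$ and $\sigma L-L=\delta$, the class $G-L$ is $\F_p$-rational of degree $k$. So $L=G-E$ for a sum $E$ of $k$ distinct evaluation points, and $\ell(L)=0$ by Lemma~\ref{lem:criterion}. Thus $\delta$ is admissible. By Proposition~\ref{prop:converse}, $X_0$ is hyperelliptic and $\delta=[P-Q]$, with $P\neq Q$, $\sigma P=\iota P$, and $\sigma Q=\iota Q$.

Now let $R$ be any evaluation point outside $X_0(\F_p)$. The same argument, applied to $G-R$ with $l=k-1$, shows that $\delta+[R-\sigma R]$ is admissible. It therefore equals some $[P'-Q']$. Writing $F$ for a fiber of the double cover, we get
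\[
 P+\iota Q+R+\iota\sigma R\sim P'+\iota Q'+F.
\]
The left side has degree $4\leq g$ and moves in a pencil. On a hyperelliptic curve such a divisor contains a fiber, so two of its four points are conjugate under $\iota$. The first two are not, since $P\neq Q$. The last two are not, since $R\neq\sigma R$. Each of the other four pairs gives $R=\iota P$ or $R=Q$. So there are at most two such points $R$.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:exact}}
Theorem~\ref{thm:construction} gives $n_{g,\rho}(p^2)\geq H_g(p)+2$, and this exceeds $3p/4$ for large $p$. A code of maximal length therefore has $\kappa\geq c_g\log p$. Theorem~\ref{thm:main} gives the reverse inequality. The last assertion is the Hasse--Weil bound.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:prime}}
Put $\alpha=(g+1)/(4g-2)\leq2/5$. We may assume $\varepsilon<1/20$. Suppose that $n>p^{\alpha+\varepsilon}$. Take $j$ from Proposition~\ref{prop:growth} with $\eta=\varepsilon$, and take $S$ from Proposition~\ref{prop:small}. Set $e=1$, $T=X$, $S_0=S$, and
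\[
 a=\nu=\lfloor p^{\alpha+\varepsilon}/(9g)\rfloor,\qquad t=\lfloor a^2p^{-\varepsilon}\rfloor.
\]
The bundle $\cO_T(2a)$ has degree $8ga<|S|$, so $\cl_{2a}(S)=X$. Conditions (i)--(iii) hold, and $a\leq t<p/(16g)$ for large $p$. Hence
\[
 p^{(g+1)/2}\gg|\Sigma_j(S)|\gg t^{g-1}a\gg p^{(g+1)/2+g\varepsilon},
\]
which is a contradiction.\hfill$\square$

\subsection{Examples}
The three examples below apply Theorem~\ref{thm:construction}. Each gives MDS codes of every dimension $1\leq k<n$.

\begin{example}
The genus-two curve $y^2=1-x^5$ has $58$ points over $\F_{41}$ and gives codes of length $58$ in \cite{HuMa2026}. We obtain length $60$ over the same field $\F_{1681}$.
\end{example}

\begin{example}
The curve $y^2+y=x^9$ has genus four. Since $x\mapsto x^9$ permutes $\F_{128}$, it has $129$ points over that field. We obtain length $131$ over $\F_{2^{14}}$.
\end{example}

\begin{example}
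The curve $y^3=x^5-1$ over $\F_{103}$ has genus four and is not hyperelliptic. The right side takes each value of $\F_{103}$ once. So the curve has $104$ rational points, and $68$ fibers of $x$ are closed points of degree three. We obtain length $106$ over the nonsquare field $\F_{103^3}$.
\end{example}

\section{Future Work}
\label{sec:future}
It is natural to expect the formula of Corollary~\ref{cor:exact} for all large squares $q$. The proof here separates the two conjugates of a point so that all degrees stay below $p$. For $q=p^e$ with $e\geq3$, it would require a classification of the subvarieties of a product of $e$ curves that generate small abelian varieties. For fixed $p$ and growing $e$, the derivative argument does not apply.

In genus three, the exponents in Proposition~\ref{prop:structure} just fail to give a contradiction, and \'etale double covers of genus-two curves give further special curves. In genus two, the exponent of Theorem~\ref{thm:prime} would be $1/2$, so the method gives no saving. The leading constant remains open in both genera.

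Over prime fields a large gap remains between the logarithmic construction of \cite{Chen2024} and Theorem~\ref{thm:prime}. We do not know whether $n_{g,\rho}(p)=p^{o(1)}$.

\end{document}
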